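\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\M}{{\mathcal M}_{\xi}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\baselineskip=16pt

\title[Barth--Lefschetz theorems for moduli of bundles]{Barth--Lefschetz
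theorems for the moduli space of stable vector bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the moduli space $\M$ of stable vector bundles of rank $n\geq 2$
and determinant $\xi$ on a smooth complex projective curve $X$ of genus
$g\geq 2$, the degree of $\xi$ being prime to $n$. Put $m=(n-1)(g-1)$.
We prove that $\pi_i(\M,Z)=0$ for $i\leq m-2c+1$ whenever $Z\subset\M$ is
a closed local complete intersection of codimension $c$. If $Z$ is smooth
and $2c\leq m-3$, it follows that the theta line bundle generates the
Picard group of $Z$, that the intermediate Jacobian of $Z$ in degree three
is the Jacobian of $X$, and that the Poincar\'e bundle is stable on
$x\times Z$ for each $x\in X$. The Fulton--Hansen connectedness theorem and
Lazarsfeld's theorem on branched coverings are also extended to $\M$, with
$m$ in place of the dimension of the projective space. The curve $X$ is
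arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected complex projective curve $X$ of genus $g\geq 2$, an
integer $n\geq 2$, and a line bundle $\xi$ on $X$ whose degree $d$ is prime
to $n$. The stable vector bundles on $X$ of rank $n$ and determinant $\xi$
are parametrized by a smooth projective variety $\M$ of dimension
$\delta=(n^2-1)(g-1)$. This variety is simply connected. Both $\Pic(\M)$ and
$H^2(\M,\ZZ)$ are freely generated by the class of an ample line bundle
$\Theta$, and $K^{-1}_{\M}\cong\Theta^{\otimes 2}$ \cite{Ra}, \cite{AB}.
Throughout the paper,
$$
m\,:=\,(n-1)(g-1)\, .
$$

The theorem of Barth and Larsen \cite{Ba}, \cite{La} says that a submanifold
of small codimension in a projective space has the low-dimensional topology
of that space, whether or not it is a complete intersection. This theorem,
and the related connectedness theorem of Fulton and Hansen \cite{FH}, have
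been extended to homogeneous manifolds \cite{So}, \cite{Fa}, \cite{De}. There
are also versions for K\"ahler manifolds of nonnegative bisectional
curvature \cite{SW}, \cite{KW}. These extensions use either a transitive
group of automorphisms or the positivity of the tangent bundle, and they do
not apply to $\M$, which has no nonzero vector field \cite{NR}. To our
knowledge, no theorem of this kind was available for arbitrary submanifolds
of $\M$ of codimension greater than one.

We show that the theorem of Barth and Larsen holds for $\M$ as it does for a
projective space of dimension $m$. Our main result [Theorem 3.5] is the
following.

\medskip
{\it Let $Z\subset\M$ be a nonempty closed local complete intersection of
pure codimension $c\geq 1$. Then $\pi_i(\M,Z)=0$ for all $i\leq m-2c+1$.}
\medskip

In particular, the restriction homomorphism
\begin{equation}\label{e:restr}
H^i(\M,\,\ZZ)\,\longrightarrow\,H^i(Z,\,\ZZ)
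\end{equation}
is bijective for $i\leq m-2c$. The same method shows that two irreducible
subvarieties of $\M$ whose codimensions add up to less than $m$ have a
nonempty connected intersection [Theorem 3.9]. It also shows that a smooth
branched covering of $\M$ of degree $e$ has the rational cohomology of $\M$
in degrees up to $m+1-e$ [Theorem 3.8].

Let $\cU$ be a Poincar\'e bundle on $X\times\M$, and write $\cU_x$ for its
restriction to $x\times\M$. For smooth subvarieties we deduce the following
[Corollary 3.6].

\medskip
{\it Let $Z\subset\M$ be a smooth closed subvariety of codimension $c$, with
$2\leq 2c\leq m-2$. Then $\Theta|_Z$ generates $\Pic(Z)$, and $\cU_x|_Z$ is
stable for every $x\in X$. If $2c\leq m-3$, then the intermediate Jacobian
attached to $H^3(Z,\ZZ)$ is isomorphic to the Jacobian of $X$.}
\medskip

Stability properties of the Poincar\'e bundle on $\M$ itself were
established in \cite{BBN}. The stability of $\cU_x|_Z$ for a smooth
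anticanonical divisor $Z$ is due to Biswas and Brambila-Paz
\cite[Theorem 2.1]{BB}.

The proofs use the classical presentation of a bundle of large degree as an
extension of its determinant by a trivial bundle \cite{At}. In Section 2 we
show that a general $m$-plane in the projective space of these extensions
consists of stable bundles only. The map from the space of stable extensions
to $\M$ is not proper, and its fibers are complements of discriminants. A
theorem of Aumonier \cite{Au} implies that the homology of these fibers is
nevertheless constant in low degrees. In Section 3 these two facts are used
to carry topological statements from $\PP^m$ to $\M$.

The number $m$ cannot in general be replaced by $\delta$ [Remark 3.10]. We
do not determine the best possible value.

\section{The space of extensions}

We first record the special case of the main theorem of \cite{Au} that will
be needed; it is the case of a curve and of jets of order zero.

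\medskip
{\it There is an integer $\nu\geq 1$, depending only on $m$, with the
following property. Let $W$ be a vector bundle on $X$ with $H^1(X,W(-D))=0$
for every effective divisor $D$ of degree at most $\nu$. Let $\Sigma$ be a
closed subvariety of codimension at least two in the total space of $W$.
Then the inclusion of the space of holomorphic sections of $W$ avoiding
$\Sigma$ into the space of continuous sections avoiding $\Sigma$ induces an
isomorphism on integral homology in degrees at most $m$.}
\medskip

By the universal coefficient theorem, the same holds with coefficients in a
field.

Tensoring by a line bundle changes $d$ by a multiple of $n$ without changing
the moduli space. So we may, and will, assume that
\begin{equation}\label{e:d}
d\,>\,n(2g+\nu)+n^2g\, .
\end{equation}
Every $E\in\M$ then satisfies $H^1(X,E(-D))=0$ for all effective divisors
$D$ of degree at most $\nu$. In particular, $E$ is globally generated.

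Let $P$ be the projective space of lines in
$\Ext^1(\xi,\cO_X^{\oplus(n-1)})$. On $X\times P$ there is a universal
extension
\begin{equation}\label{e:univ}
0\,\longrightarrow\,\cO_P(1)^{\oplus(n-1)}\,\longrightarrow\,\cE
\,\longrightarrow\,\xi\,\longrightarrow\,0\, ,
\end{equation}
where pullbacks from the two factors are suppressed. Let $U\subset P$ be the
Zariski open subset over which $\cE$ is stable, and let
$$
\pi\,:\,U\,\longrightarrow\,\M
$$
be the classifying morphism.

The direct image of $\cU^{\oplus(n-1)}$ on $\M$ is a vector bundle $\cH$,
whose fiber at $E$ is $\Hom(\cO_X^{\oplus(n-1)},E)$. Denote its rank by
$\rho$. The homomorphisms that are injective at every point of $X$ form a
Zariski open subset $V$ of the total space of $\cH$. Let
$q:V\longrightarrow\M$ be the projection. For a field $\FF$, put
$$
\cA_j\,:=\,R^{2\rho-j}q_!\,\FF\, ,
$$
using the classical topology. By base change and Poincar\'e duality, the
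stalk of $\cA_j$ at $E$ is $H_j(q^{-1}(E),\FF)$. In particular, $\cA_j=0$
for $j<0$.

\begin{theorem}\label{t:ext}
Under the assumption \eqref{e:d}, the following statements hold.
\begin{enumerate}
\item The complement $P\setminus U$ has codimension at least $m+1$ in $P$.
\item There is an isomorphism $U\cong V/\CC^*$ over $\M$. The morphism $\pi$
is smooth and surjective, and its fibers are connected.
\item The sheaf $\cA_j$ is constant for $0\leq j\leq m$, and $\cA_0=\FF$.
\end{enumerate}
\end{theorem}

\begin{proof}
To prove (1), we work on the vector space
$T:=\Ext^1(\xi,\cO_X^{\oplus(n-1)})$, which also carries a universal
extension. Write $\Ad(E)$ for the bundle of trace zero endomorphisms of a
vector bundle $E$. This family need not be complete at a very unstable
point, and the next lemma measures the failure.

\begin{lemma}\label{l:ks}
Let $E$ be the bundle defined by a point of $T$. The cokernel of the
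Kodaira--Spencer map $T\longrightarrow H^1(X,\Ad(E))$ at that point is
isomorphic to $H^1(X,E)^{\oplus(n-1)}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:ks}]
A trace zero endomorphism of a fiber of $E$ that vanishes on the hyperplane
given by $\cO_X^{\oplus(n-1)}$ has its image in that hyperplane. Hence
restriction to this subbundle gives an exact sequence
$$
0\,\longrightarrow\,(\xi^{-1})^{\oplus(n-1)}\,\longrightarrow\,\Ad(E)
\,\longrightarrow\,E^{\oplus(n-1)}\,\longrightarrow\,0\, ,
$$
where surjectivity follows by comparing ranks. Moving the extension class
changes only the off-diagonal block of the transition matrices of $E$. So
the Kodaira--Spencer map is the map on $H^1$ induced by the first arrow. The
lemma now follows from the long exact sequence of cohomology.
\end{proof}

Let $S$ be an irreducible component of the set of nonzero points of $T$ that
define bundles which are not stable. Since $n$ and $d$ are coprime, these
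bundles are not semistable. Over a smooth dense open subset of $S$, their
Harder--Narasimhan filtrations form a filtration of the family by
subbundles \cite{Sh}. Take a point of this open subset, and let $E$ be the
corresponding bundle. Let $Q=E/F$ be the last quotient of its filtration,
that is, the one of smallest slope, and let $r$ be the rank of $Q$.

The bundle map $\Ad(E)\longrightarrow F^*\otimes Q$ is surjective, and
therefore so is the induced map on $H^1$. Since $F$ deforms along $S$, the
tangent space of $S$ lies in the kernel of the composition
$$
T\,\longrightarrow\,H^1(X,\Ad(E))\,\longrightarrow\,H^1(X,F^*\otimes Q)\, .
$$
Lemma \ref{l:ks} and the Riemann--Roch formula for $F^*\otimes Q$ give
\begin{equation}\label{e:codim}
\operatorname{codim}S\,\geq\,r(n-r)(g-1)+(rd-n\deg Q)-(n-1)\,h^1(X,E)\, .
\end{equation}
The first term on the right is at least $m$, and the second is a positive
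integer. This proves (1) for the component $S$ if $H^1(X,E)=0$.

Suppose that $H^1(X,E)\neq 0$. Then $E$ has a nonzero map to $K_X$, so the
slope of $Q$ is at most $2g-2$. Consequently
$$
rd-n\deg Q\,\geq\,d-n(2g-2)\,>\,n^2g\, .
$$
On the other hand, $H^1(X,\xi)=0$, and hence $h^1(X,E)\leq(n-1)g$. So
\eqref{e:codim} again gives $\operatorname{codim}S\geq m+1$. This proves (1).

We turn to (2). Let $s:\cO_X^{\oplus(n-1)}\longrightarrow E$ be a point of
$V$. Its cokernel is a line bundle isomorphic to $\xi$, and the isomorphism
is unique up to a scalar. The resulting extension does not split, because
$E$ is stable. This construction works in families and defines a morphism
$V/\CC^*\longrightarrow U$ over $\M$. The only automorphisms of a stable
bundle are the scalars, so a point of $U$ determines $s$ up to a scalar.
Thus the morphism is bijective, and it is an isomorphism because both
varieties are smooth. So $U$ is a Zariski open subset of the projective
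bundle of lines in $\cH$. It meets every fiber, since $n-1$ general sections
of a globally generated bundle of rank $n$ on a curve are everywhere
independent. This proves (2).

To prove (3), take $E_0\in\M$ and a small ball $B\subset\M$ around it.
Choose an isomorphism of topological vector bundles between
$\cU|_{X\times B}$ and the pullback of $E_0$. It gives a continuous map
$$
\tau\,:\,q^{-1}(B)\,\longrightarrow\,\Gamma\, ,
$$
where $\Gamma$ is the space of continuous, everywhere injective
homomorphisms from the trivial bundle of rank $n-1$ to $E_0$. The matrices
of size $n\times(n-1)$ that are not injective form a subvariety of
codimension two. So the theorem of Aumonier applies to $W=E^{\oplus(n-1)}$
for every $E\in B$. It says that the maps
\begin{equation}\label{e:tau}
\tau_*\,:\,(\cA_j)_E\,=\,H_j(q^{-1}(E),\FF)\,\longrightarrow\,
H_j(\Gamma,\FF)
\end{equation}
are bijective for $j\leq m$.

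It remains to check that the maps \eqref{e:tau} form a morphism of sheaves
from $\cA_j|_B$ to a constant sheaf. Trivialize $\cH$ over $B$. A class in
$H_j(q^{-1}(E),\FF)$ comes from a class $\alpha\in H_j(O,\FF)$, for some
relatively compact open subset $O$ of $q^{-1}(E)$. Since $V$ is open in
$\cH$, there is a ball $B'\subset B$ around $E$ with $B'\times O\subset V$.
Extension by zero from $B'\times O$ turns
$$
\alpha\,\in\,H_j(O,\FF)\,=\,H^{2\rho-j}_c(O,\FF)
$$
into a section of $\cA_j$ over $B'$. Its value at $E'\in B'$ is the image of
$\alpha$ under the inclusion $\{E'\}\times O\subset q^{-1}(E')$. The
restrictions of $\tau$ to the sets $\{E'\}\times O$ are homotopic to one
another. So \eqref{e:tau} sends all values of this section to the same
element, as required.

Thus $\cA_j$ is locally constant for $j\leq m$, and it is constant because
$\M$ is simply connected. Finally, $\cA_0=\FF$ because the fibers of $q$ are
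nonempty and connected.
\end{proof}

By Theorem \ref{t:ext}(1), a general linear subspace of $P$ of dimension at
most $m$ is contained in $U$.

\section{Comparison with the projective space}

In this section $\Lambda\cong\PP^m$ denotes a general linear subspace of $P$
of dimension $m$; thus $\Lambda\subset U$. Given a morphism
$f:Y\longrightarrow\M$, we denote its base changes to $V$, $U$ and $\Lambda$
by
$$
f_V:Y_V\longrightarrow V\, ,\qquad f_U:Y_U\longrightarrow U\, ,\qquad
f_\Lambda:Y_\Lambda\longrightarrow\Lambda\, .
$$
The subspace $\Lambda$ is always chosen after $f$. For a continuous map
$h:A\longrightarrow B$, we write $H_i(h)$ for the homology of the mapping
cylinder of $h$ relative to $A$. If $h$ is an inclusion, this is $H_i(B,A)$.

We will use the Lefschetz theorem for quasi-projective varieties, in the
following form \cite[Part II, Section 1.2]{GM}.

\medskip
{\it Let $A$ be a quasi-projective local complete intersection of pure
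dimension $a$, and let $h:A\longrightarrow P$ be a morphism with finite
fibers. If $L\subset P$ is a general linear subspace of codimension
$b\leq a$, then the pair $(A,h^{-1}(L))$ is $(a-b)$-connected.}

\begin{theorem}\label{t:comp}
Let $Y$ be a projective local complete intersection of pure dimension
$\delta-c$, where $0\leq c<m$, and let $f:Y\longrightarrow\M$ be a finite
morphism.
\begin{enumerate}
\item Let $\FF$ be a field, and let $k\leq m-c$. If $H_i(f_\Lambda,\FF)=0$
for all $i\leq k$, then $H_i(f,\FF)=0$ for all $i\leq k$.
\item If $Y_\Lambda$ is connected and simply connected, then so is $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\pi$ is smooth, $Y_U$ is a local complete intersection of pure
dimension $\dim P-c$, and it maps to $P$ with finite fibers. By the
Lefschetz theorem, the pair $(Y_U,Y_\Lambda)$ is $(m-c)$-connected, and the
pair $(U,\Lambda)$ is $m$-connected.

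As $m-c\geq 1$, the hypothesis of (2) implies that $Y_U$ is connected and
simply connected. By Theorem \ref{t:ext}(2), the projection
$Y_U\longrightarrow Y$ is surjective, has path connected fibers, and admits
local continuous sections. A loop in $Y$ can therefore be lifted piece by
piece, and the pieces can be joined inside the fibers. So
$\pi_1(Y_U)\longrightarrow\pi_1(Y)$ is surjective, and (2) follows.

In the proof of (1), all homology has coefficients in $\FF$. Compare the
exact sequence
$$
H_i(\Lambda)\,\longrightarrow\,H_i(f_\Lambda)\,\longrightarrow\,
H_{i-1}(Y_\Lambda)\,\longrightarrow\,H_{i-1}(\Lambda)
$$
with the corresponding sequence for $f_U$. For $i\leq m-c$, the comparison
maps are surjective on the first and third terms and injective on the
fourth. Hence $H_i(f_\Lambda)\longrightarrow H_i(f_U)$ is surjective, and
$H_i(f_U)=0$ for $i\leq k$. Since $V\longrightarrow U$ is a principal
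$\CC^*$-bundle, the relative Gysin sequence gives
\begin{equation}\label{e:V}
H_i(f_V)\,=\,0\qquad\text{for all } i\leq k\, .
\end{equation}

To pass from $V$ to $\M$, we express these groups in terms of sheaves. If
$\omega_A$ denotes the Verdier dualizing complex of a complex variety $A$,
with coefficients in $\FF$, then $H_i(A)=H^{-i}_c(A,\omega_A)$. Let $\cC$ be
the cone of the trace map $f_*\omega_Y\longrightarrow\omega_{\M}$, and put
$\cK=Rq_!\FF[2\rho]$. The cohomology sheaf of $\cK$ in degree $-j$ is
$\cA_j$. Since $q$ is smooth of relative dimension $\rho$, the complex
$q^*\cC[2\rho]$ is the cone of the trace map for $f_V$. Using the projection
formula, we obtain
\begin{equation}\label{e:sheaf}
H_i(f)\,\cong\,H^{-i}(\M,\,\cC)\, ,\qquad
H_i(f_V)\,\cong\,H^{-i}(\M,\,\cC\otimes\cK)\, .
\end{equation}
We have no control over the sheaves $\cA_j$ for large $j$. The following
lemma shows that none is needed.

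\begin{lemma}\label{l:neg}
For any sheaf $\cA$ of $\FF$-vector spaces on $\M$, and any $l>0$, we have
$H^l(\M,\,\cC\otimes\cA)=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:neg}]
Let $A$ be a compact complex variety, and triangulate it. The cohomology
sheaf of $\omega_A$ in degree $-t$ has stalk $H_t(A,A\setminus\{a\})$ at a
point $a$. This group vanishes if $a$ lies in an open simplex of dimension
greater than $t$. So the sheaf is supported on the $t$-skeleton, on which
every sheaf has zero cohomology in degrees greater than $t$. It follows that
$H^l(A,\omega_A\otimes\mathcal B)=0$ for every sheaf $\mathcal B$ and every
$l>0$.

Apply this to $\M$ and to $Y$. The two outer terms of the exact sequence
$$
H^l(\M,\,\omega_{\M}\otimes\cA)\,\longrightarrow\,H^l(\M,\,\cC\otimes\cA)
\,\longrightarrow\,H^{l+1}(Y,\,\omega_Y\otimes f^*\cA)
$$
vanish, and the lemma follows.
\end{proof}

We now prove that $H_i(f)=0$ for $0\leq i\leq k$, by induction on $i$. Let
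$\cK'$ be the truncation of $\cK$ in degrees at most $-1$. Since
$\cA_0=\FF$, there is a distinguished triangle
$\cK'\longrightarrow\cK\longrightarrow\FF\longrightarrow\cK'[1]$. In view of
\eqref{e:sheaf}, it gives an exact sequence
$$
H_i(f_V)\,\longrightarrow\,H_i(f)\,\longrightarrow\,
H^{1-i}(\M,\,\cC\otimes\cK')\, .
$$
The first term is zero by \eqref{e:V}. The complex $\cK'$ is a finite
iterated extension of the complexes $\cA_j[j]$ with $j\geq 1$. So it is
enough to show that
$$
H^{1-i+j}(\M,\,\cC\otimes\cA_j)\,=\,0\qquad\text{for all } j\geq 1\, .
$$
For $j\geq i$, this is Lemma \ref{l:neg}. For $1\leq j\leq i-1$, the sheaf
$\cA_j$ is constant by Theorem \ref{t:ext}(3), because $i\leq m$. The group
in question is then a direct sum of copies of $H_{i-1-j}(f)$, which is zero
by the induction hypothesis. This finishes the proof of Theorem
\ref{t:comp}.
\end{proof}

\begin{theorem}\label{t:main}
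Let $Z\subset\M$ be a nonempty closed local complete intersection of pure
codimension $c\geq 1$. Then
$$
\pi_i(\M,Z)\,=\,0\qquad\text{and}\qquad H_i(\M,Z;\,\ZZ)\,=\,0
$$
for all $i\leq m-2c+1$. The restriction homomorphism \eqref{e:restr} is
bijective for $i\leq m-2c$, and injective for $i=m-2c+1$.
\end{theorem}

\begin{proof}
Put $k=m-2c+1$. There is nothing to prove unless $k\geq 1$, and in that case
$c<m$ and $k\leq m-c$.

The subscheme $Z_\Lambda\subset\Lambda$ is a closed local complete
intersection of pure dimension $m-c$. For such subschemes, the theorem of
Barth and Larsen says that $\pi_i(\Lambda,Z_\Lambda)=0$ for
$i\leq 2\dim Z_\Lambda-m+1=k$ \cite[Section 9]{FL}. So the relative homology
of this pair vanishes in the same range. By Theorem \ref{t:comp}(1), we have
$H_i(\M,Z;\FF)=0$ for every field $\FF$ and every $i\leq k$. The groups
$H_i(\M,Z;\ZZ)$ are finitely generated, and hence they also vanish for
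$i\leq k$. The assertion about cohomology follows from the universal
coefficient theorem.

In particular, $Z$ is connected. Since $\M$ is simply connected, this gives
$\pi_1(\M,Z)=0$. If $k\geq 2$, then $Z_\Lambda$ is connected and simply
connected, and so is $Z$ by Theorem \ref{t:comp}(2). The relative Hurewicz
theorem now shows that $\pi_i(\M,Z)=0$ for $i\leq k$.
\end{proof}

\begin{corollary}\label{c:smooth}
Let $Z\subset\M$ be a smooth closed subvariety of codimension $c$, where
$2\leq 2c\leq m-2$.
\begin{enumerate}
\item The variety $Z$ is simply connected, $\Pic(Z)$ is freely generated by
$\Theta|_Z$, and $K_Z\cong\Theta^{\otimes a}|_Z$ for some $a\geq -1$.
\item For every $x\in X$, the vector bundle $\cU_x|_Z$ is slope stable.
\item If $2c\leq m-3$, the intermediate Jacobian attached to $H^3(Z,\ZZ)$ is
isomorphic, as a complex torus, to the Jacobian of $X$.
\end{enumerate}
\end{corollary}

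\begin{proof}
We first compute $\pi^*\Theta$. By Theorem \ref{t:ext}(1), the group
$\Pic(U)$ is freely generated by $\cO_U(1)$. If $p:X\times U\longrightarrow U$
is the projection, then $\pi^*T_{\M}=R^1p_*\Ad(\cE)$ and $p_*\Ad(\cE)=0$. By
\eqref{e:univ}, the class of $\Ad(\cE)$ in $K$-theory is the sum of a trivial
bundle, $n-1$ copies of $\xi^{-1}\boxtimes\cO_U(1)$, and $n-1$ copies of
$\xi\boxtimes\cO_U(-1)$. So $\pi^*T_{\M}$ has degree
$(n-1)(\chi(\xi)-\chi(\xi^{-1}))=2(n-1)d$, which means that
\begin{equation}\label{e:theta}
\pi^*\Theta\,\cong\,\cO_U((n-1)d)\, .
\end{equation}

By Theorem \ref{t:main}, the variety $Z$ is simply connected, and
$H^2(Z,\ZZ)$ is freely generated by $c_1(\Theta|_Z)$. The exponential
sequence gives the assertion about $\Pic(Z)$. Write the determinant of the
normal bundle of $Z$ as $\Theta^{\otimes b}|_Z$. This normal bundle pulls
back to the normal bundle of the smooth variety $Z_\Lambda$ in $\Lambda$,
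which is ample. Since $\dim Z_\Lambda\geq 1$, it follows from
\eqref{e:theta} that $b\geq 1$. Adjunction gives $a=b-2$, and (1) is proved.

There is a line bundle $L$ on $U$ with $\pi^*\cU_x\cong\cE_x\otimes L$, where
$\cE_x$ is the restriction of $\cE$ to $x\times U$. Write
$\det\cU_x=\Theta^{\otimes l}$. Comparing determinants on $U$, we find that
$l(n-1)d\equiv n-1\pmod n$. So $l$ is prime to $n$.

Let $\cF\subset\cU_x|_Z$ be a saturated subsheaf of rank $r$, with $0<r<n$.
By (1), there is an integer $t$ such that
$$
n\,c_1(\cF)-r\,c_1(\cU_x|_Z)\,=\,t\,c_1(\Theta|_Z)\, .
$$
We must show that $t<0$. Since $t\equiv-rl\pmod n$, we know that $t\neq 0$.

The subsheaf $\cF$ is a subbundle outside a closed subset of codimension at
least two in $Z$. Intersect $\pi^{-1}(Z)$ with a general linear subspace of
$P$ of dimension $c+1\leq m$. The result is a smooth complete curve $C$, of
some degree $\gamma>0$, which avoids the inverse image of that closed subset.
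On $C$, the bundle $\cF'=\pi^*\cF\otimes L^{-1}$ is a subbundle of $\cE_x$.
Since $\cE_x$ is an extension of $\cO$ by $\cO(1)^{\oplus(n-1)}$, we have
$\deg\cF'\leq r\gamma$. Using \eqref{e:theta}, we get
$$
t(n-1)d\,\gamma\,=\,n\deg\cF'-r(n-1)\gamma\,\leq\,r\gamma\, .
$$
As $(n-1)d>r$, this forces $t\leq 0$. So $t<0$, and (2) is proved.

If $2c\leq m-3$, then $H^3(\M,\ZZ)\longrightarrow H^3(Z,\ZZ)$ is an
isomorphism of integral Hodge structures. The intermediate Jacobian attached
to $H^3(\M,\ZZ)$ is the Jacobian of $X$ \cite{NR}, and (3) follows.
\end{proof}

The case $c=0$ of Theorem \ref{t:comp} applies to branched coverings.

\begin{theorem}\label{t:cover}
Let $Y$ be a smooth connected projective variety, and let
$f:Y\longrightarrow\M$ be a finite surjective morphism of degree $e\geq 2$.
Then
$$
f^*\,:\,H^i(\M,\,\QQ)\,\longrightarrow\,H^i(Y,\,\QQ)
$$
is bijective for $i\leq m+1-e$. If $e\leq m$, then $Y$ is simply connected.
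\end{theorem}

\begin{proof}
By the theorems of Bertini, $Y_\Lambda$ is smooth and connected, and
$f_\Lambda$ is a finite covering of $\PP^m$ of degree $e$. Lazarsfeld proved
that such a covering induces an isomorphism on rational cohomology in degrees
at most $m+1-e$ \cite{Lz}. It is also surjective on rational homology in all
degrees. Hence $H_i(f_\Lambda,\QQ)=0$ for $i\leq m+2-e$. Since
$m+2-e\leq m$, Theorem \ref{t:comp}(1) gives the same vanishing for $f$, and
the first assertion follows.

A smooth connected covering of $\PP^m$ of degree at most $m$ is simply
connected \cite{GL}, \cite[Section 6]{FL}. So the second assertion follows
from Theorem \ref{t:comp}(2).
\end{proof}

The connectedness theorem requires no hypothesis on the singularities.

\begin{theorem}\label{t:conn}
For $i=1,2$, let $f_i:Y_i\longrightarrow\M$ be a morphism from an irreducible
projective variety, and let $c_i$ be the codimension of its image. The fiber
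product $Y_1\times_{\M}Y_2$ is nonempty if $c_1+c_2\leq m$, and it is
connected if $c_1+c_2<m$.
\end{theorem}

\begin{proof}
Let $Y_i\longrightarrow Y'_i\longrightarrow\M$ be the Stein factorization of
$f_i$. The induced map between the two fiber products is proper and
surjective, with connected fibers. So we may assume that $f_1$ and $f_2$ are
finite.

Suppose that $R\subset\M$ is a closed subvariety of codimension at most $m$.
The closure of $\pi^{-1}(R)$ in $P$ has the same codimension, so it meets
$\Lambda$. Since $\Lambda\subset U$, the set $\pi^{-1}(R)$ itself meets
$\Lambda$. In particular, if $c_1+c_2\leq m$, the image of $(Y_i)_\Lambda$ is
a nonempty closed subset of $\Lambda$ of codimension $c_i$. These two images
meet, and the first assertion follows.

Now assume that $c_1+c_2<m$. The variety $(Y_i)_U$ is irreducible, since it
is open in a projective bundle over $Y_i$. As $m-c_i\geq 1$, Bertini's
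theorem shows that the projective variety $(Y_i)_\Lambda$ is irreducible. The
image of $(Y_1)_\Lambda\times(Y_2)_\Lambda$ in $\Lambda\times\Lambda$ has
dimension $2m-c_1-c_2>m$. Under this condition, the theorem of Fulton and
Hansen \cite{FH} says that the inverse image of the diagonal is connected.
That inverse image is $(Y_1\times_{\M}Y_2)_\Lambda$.

Since $\M$ is smooth, every irreducible component of $Y_1\times_{\M}Y_2$ has
dimension at least $\delta-c_1-c_2$. Such a component is finite over $\M$, so
its image has codimension less than $m$ and meets $\pi(\Lambda)$. Thus the
image of the connected set $(Y_1\times_{\M}Y_2)_\Lambda$ meets every
irreducible component of $Y_1\times_{\M}Y_2$. Hence the fiber product is
connected.
\end{proof}

As in \cite{FH}, it follows that an unramified morphism
$f:Y\longrightarrow\M$ from an irreducible projective variety is a closed
embedding if $2(\delta-\dim Y)<m$. Indeed, the diagonal is open and closed in
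$Y\times_{\M}Y$, so Theorem \ref{t:conn} shows that $f$ is injective.

\begin{remark}\label{r:sharp}
Let $X$ be hyperelliptic of genus $g\geq 3$, and let $n=2$, so that $m=g-1$
and $\delta=3m$. Then $\M$ is the variety of $(g-2)$-planes contained in a
smooth intersection of two diagonal quadrics in $\PP^{2g+1}$ \cite{DR}. The
planes lying in a given coordinate hyperplane form the variety $Z$ of
$(g-2)$-planes in a smooth intersection of two quadrics in $\PP^{2g}$. This
variety is smooth of dimension $2g-2$, and its Picard number is $2g+2$
\cite{AC}. Its codimension in $\M$ is $c=m$, and $\delta-2c\geq 2$. So
Theorem \ref{t:main} becomes false if $m$ is replaced by $\delta$.

For these curves, the Picard group of a smooth subvariety is therefore cyclic
when $c\leq(m-2)/2$, and it need not be cyclic when $c=m$. We do not know
what happens between these two values.
\end{remark}

\end{document}
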